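\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Partitioning a graph into induced subgraphs of divisible size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(q)$ be the least integer such that the vertex set of every graph can be partitioned into at most $t(q)$ classes, each inducing a number of edges divisible by $q$. In 1994, Caro, Krasikov and Roditty determined $t(q)$ when $q$ is a power of two, and left it between $q-1$ and about $3q/2$ when $q$ is a power of an odd prime $p$. We prove that $t(q)=q+O(1)$ for all odd prime powers. We also show that $t(q)=q-1$ whenever $q$ is large and $p$ lies in an explicit set containing three quarters of all primes.
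\end{abstract}

\maketitle

\section{Introduction}
Into how few parts can we cut the vertex set of a graph if the number of edges inside each part has to be a multiple of a given integer? A proper colouring is a partition of this kind, but it may need arbitrarily many parts. On the other hand, a theorem of Gallai (see~\cite[Problem 5.17]{Lov}) splits every graph into just two induced subgraphs with all degrees even, so one may hope for an answer that depends on the modulus alone.

This question was taken up by Caro, Krasikov and Roditty~\cite{CKR}. Write $t(q)$ for the least integer such that every graph has a vertex partition into at most $t(q)$ classes, each of which induces a number of edges divisible by $q$. They proved that $t(q)=2q-1$ when $q$ is a power of two. When $q$ is an odd prime power, $q$ divides $\binom s2$ only if $s\equiv 0$ or $1 \pmod q$, so the complete graph $K_{q-1}$ must be cut into single vertices. Together with the upper bound in~\cite{CKR}, this gives
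\[ q-1\le t(q)\le 3q/2-\Omega(\sqrt q). \]
The lower bound is not always attained: it is also shown in~\cite{CKR} that $t(3)=3$. As far as we know, these estimates have not been improved since.

Our aim is to close this gap up to an additive constant for every odd prime power, and to close it completely for most large ones.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every power $q$ of an odd prime $p$,
\[ q-1\le t(q)\le q+C. \]
Furthermore, if $q$ is sufficiently large and at least one of $17$ and $41$ is a nonzero square modulo $p$, then $t(q)=q-1$.
\end{theorem}

By quadratic reciprocity and Dirichlet's theorem, the primes covered by the second assertion have relative density $3/4$.

The problem belongs to zero-sum combinatorics; see the survey of Caro~\cite{Caro}. A basic tool there is a theorem of Baker and Schmidt~\cite{BS} on congruences in zero-one variables, which Alon and Caro~\cite{AC} applied to zero-sum Ramsey numbers. Much recent work concerns congruence conditions on the degrees of an induced subgraph rather than on its size. Ferber and Krivelevich~\cite{FK} found induced subgraphs of linear order with all degrees odd in every graph without isolated vertices, and Hunter~\cite{Hun} studied general moduli in bipartite graphs. Partitions of random graphs under degree conditions were investigated in~\cite{BPST,FHK}.

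Besides the theorem of Baker and Schmidt, our proof uses a technique of Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS}: random sampling at a suitable dyadic rate creates many pairs of vertices whose degrees differ by exactly one, and such pairs can cancel a small error. Dyadic sampling is put to similar use in~\cite{Hun}.

We collect some tools in Section~\ref{prelim} and describe the plan of the proof in Section~\ref{overview}. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{conc} discusses what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $q$ is a power of an odd prime $p$. For a set $S$ of vertices of a graph $G$, we write $e(S)$ and $\bar e(S)$ for the numbers of edges and non-edges inside $S$, and $\omega(S)$ and $\chi(S)$ for the clique number and chromatic number of $G[S]$. We call $S$ \emph{null} if $q$ divides $e(S)$, and we write $t(G)$ for the least number of null sets that partition $V(G)$. Independent sets are null, as are cliques of order congruent to $0$ or $1$ modulo $q$.

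Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A union of pairwise anticomplete null sets is null. Two vertices are \emph{twins} if they have the same closed neighbourhood. This is an equivalence relation; each \emph{twin class} is a clique, and any two twin classes are complete or anticomplete to each other. A \emph{cherry} is an induced path on three vertices.

Proposition~\ref{bs} below shows that $t(q)\le 2q-1$ for every $q$, so it suffices to prove Theorem~\ref{main} for large $q$. Outside that proposition, we always assume that $q$ exceeds a suitable absolute constant. We set
\[ L=\lceil \sqrt q\log q\rceil \quad\text{and}\quad M=L\lceil\log q\rceil^2, \]
and note that both quantities are $q^{1/2+o(1)}$.

\subsection{Facts about graphs}
The first fact is a special case of the theorem of Baker and Schmidt~\cite{BS}. We include the standard proof.

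\begin{proposition}\label{bs}
Every graph has a null set containing all but at most $2q-2$ vertices.
\end{proposition}
\begin{proof}
Let $Z$ be a maximal null set and let $R$ be the set of the other vertices. For $x\in\{0,1\}^R$, put $f(x)=e(Z\cup\{v:x_v=1\})$ and $g(x)=\binom{f(x)+q-1}{q-1}$. By Lucas's theorem, $g(x)$ is congruent modulo $p$ to $1$ if $q$ divides $f(x)$, and to $0$ otherwise. The maximality of $Z$ therefore gives $\sum_x(-1)^{|x|}g(x)\equiv1\pmod p$. However, $g$ is a polynomial of degree at most $2q-2$, so this sum vanishes if $|R|>2q-2$.
\end{proof}

The vertices missed by a maximal matching in the complement of a graph form a clique. This gives the following bound.

\begin{proposition}\label{match}
Every graph $G$ on $n$ vertices has $\chi(G)\le (n+\omega(G))/2$.\qed
\end{proposition}

We also quote three well-known results.
\begin{enumerate}
\item (Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}) A triangle-free graph on $n$ vertices has an independent set of order $\Omega(\sqrt{n\log n})$.
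\item (Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}) If neither $G$ nor its complement has an induced odd cycle of length at least five, then $\chi(G)=\omega(G)$.
\item (The Efron--Stein inequality; see~\cite{BLM}) Let $X$ be a random subset of a finite set, containing each element independently with probability $\rho$. If adding or removing an element $x$ changes $Z=Z(X)$ by at most $d_x$, then $\operatorname{Var}Z\le\rho\sum_x d_x^2$.
\end{enumerate}

The next proposition concerns graphs in which one particular number of non-edges never occurs.

\begin{proposition}\label{avoid}
There is an absolute constant $\kappa_0$ with the following property. Let $G$ be a graph in which no set $S$ has $\bar e(S)=r$. If $r\in\{2,5\}$, then $\chi(G)=\omega(G)$. If $r\in\{4,9,14,26,64\}$, then $\chi(G)\le\omega(G)+\kappa_0$.
\end{proposition}
\begin{proof}
Let $F$ be the complement of $G$, so that no induced subgraph of $F$ has exactly $r$ edges. An odd cycle of length at least five has induced subgraphs with two and with five edges. So does its complement: the $5$-cycle is self-complementary, and in a longer cycle we may take the vertices in positions $\{1,2,4\}$ and $\{1,2,4,6\}$. The first assertion now follows from~\cite{CRST}.

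For the second, take a maximal family of disjoint cherries in $F$. Deleting their vertices turns $F$ into a disjoint union of cliques, and hence $G$ into a complete multipartite graph, whose chromatic number equals its clique number. It is therefore enough to bound the size of this family.

If the family is large enough, then by Ramsey's theorem it contains cherries $a_ib_ic_i$, for $1\le i\le129$, with centres $b_i$, such that for all letters $x,y\in\{a,b,c\}$, the adjacency of $x_i$ and $y_j$ is the same for all $i<j$. Each of the columns $A=\{a_i\}$, $B=\{b_i\}$ and $C=\{c_i\}$ is then a clique or an independent set of $F$. Call a pair of columns $X,Y$ \emph{full} if $x_iy_j$ is an edge for all $i\ne j$, \emph{empty} if it is an edge for no $i\neq j$, and \emph{mixed} otherwise. Write $r=\binom h2+j$ with $0\le j<h\le 11$. We shall find an induced subgraph of $F$ with $r$ edges, a contradiction.

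Suppose that some column $X$ is independent, and choose a column $Y$ such that all the pairs $x_iy_i$ are edges. If $X,Y$ is not empty, then $y_{65}$ is the centre of an induced star with $64$ leaves. If $X,Y$ is empty and $Y$ is independent, we have an induced matching with $129$ edges. If $X,Y$ is empty and $Y$ is a clique, then $\{y_1,\dots,y_h,x_1,\dots,x_j\}$ spans $r$ edges. Each of these suffices.

Hence all three columns are cliques. If some vertex has $h$ neighbours and $h$ non-neighbours in a clique not containing it, then together with $j$ of the former and $h-j$ of the latter it spans $r$ edges. This happens if some pair of columns is mixed. It also happens, for the vertex $c_1$ and the clique $A\cup B$, if $A,C$ is empty and the other two pairs are full. Two possibilities remain.

If $A,C$ is full, then $A\cup C$ induces a complete graph minus a perfect matching, and we use the representations
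\[ 4=\tbinom42-2,\quad 9=\tbinom52-1,\quad 14=\tbinom62-1,\quad 26=\tbinom82-2,\quad 64=\tbinom{12}2-2. \]
If $A,B$ or $B,C$ is empty, we have two cliques joined by a perfect matching. These contain induced subgraphs with $\binom u2+\binom v2+w$ edges whenever $0\le w\le u,v\le 11$, and we use
\[ 4=1+1+2,\quad 9=6+3+0,\quad 14=10+3+1,\quad 26=15+10+1,\quad 64=55+6+3.\qedhere \]
\end{proof}

\subsection{Quadratic congruences}
We need three elementary facts about triangular numbers modulo $q$.

\begin{proposition}\label{steer}
Let $q/1000\le m\le q$. For all integers $a$ and $b$, there are integers $s\in[m/4,m]$ and $j\in[0,L]$ such that $\binom s2+bs+a+j\equiv0\pmod q$.
\end{proposition}
\begin{proof}
Put $u=\lceil 3q/m\rceil$ and $g(s)=\binom s2+bs+a$. The difference $g(s+u)-g(s)$ grows by $u$ when $s$ grows by one. Hence there is an integer $s_0\in[q/u,2q/u+2]$ at which this difference is congruent to some $d\in[0,u)$. For $0\le h\le\lceil2\sqrt q\rceil$, we have
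\[ g(s_0+uh)\equiv g(s_0)+\sum_{0\le i<h}(d+u^2i)\pmod q. \]
Over this range of $h$, the right-hand side increases by at least $q$, in steps of at most $L$. So at some point it lies at most $L$ below a multiple of $q$. The corresponding $s=s_0+uh$ lies in $[q/u,3q/u]\subset[m/4,m]$.
\end{proof}

Call an integer \emph{bad} if its least non-negative residue modulo $q$ is at least $0.99q$.

\begin{proposition}\label{two}
For all integers $n_1$ and $n_2$, there are integers $a,b\in[0.01q,0.49q]$ such that $q$ divides $\binom a2+\binom b2$ and neither $n_1-a$ nor $n_2-b$ is bad.
\end{proposition}
\begin{proof}
With $x=2a-1$ and $y=2b-1$, the divisibility condition reads $x^2+y^2\equiv2\pmod q$. Modulo $p$, this congruence has $p\pm1$ solutions. They include the four solutions $(\pm1,\pm1)$, and at most four have $xy\equiv0$. So at least $\max\{4,p-5\}\ge p/2$ of them are solutions in units, and each of these lifts to $q/p$ solutions modulo $q$.

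Every unit modulo $q$ is $\pm(2a-1)$ for exactly one $a$ with $1\le a\le(q-1)/2$. We thus obtain at least $q/8$ pairs $(a,b)$ in this range for which $q$ divides $\binom a2+\binom b2$. In such a pair each coordinate determines the other, since a unit has at most two square roots. The remaining requirements exclude at most $0.03q+3$ values of each coordinate, so some pair survives.
\end{proof}

\begin{proposition}\label{key}
There are integers $r\in\{4,9,14,26,64\}$ and $s\in[\sqrt{2q},q/2]$ with $\binom s2\equiv r\pmod q$. If $17$ or $41$ is a nonzero square modulo $p$, then the same holds for some $r\in\{2,5\}$.
\end{proposition}
\begin{proof}
For $r=2,5,4,9,14,26,64$, the values of $8r+1$ are $17,41,33,73,113,209,513$. Since $33\cdot209\cdot513=(9\cdot11\cdot19)^2$, one of $33$, $209$ and $513$ is a nonzero square modulo $p$ unless $p\in\{3,11,19\}$. Also, $73$ is a nonzero square modulo $3$ and $19$, and $113$ is one modulo $11$. So in each assertion we can choose $r$ such that $8r+1$ is the square of a unit modulo $p$, and hence modulo $q$. Write this unit as $\pm(2s-1)$ with $1\le s\le(q-1)/2$; then $\binom s2\equiv r$. None of our values of $r$ is a triangular number, so $\binom s2\ge q$ and $s\ge\sqrt{2q}$.
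\end{proof}

From now on, we fix $r$ as in Proposition~\ref{key}, with $r\in\{2,5\}$ if $17$ or $41$ is a nonzero square modulo $p$. We put $\kappa=0$ if $r\in\{2,5\}$, and $\kappa=\kappa_0$ otherwise.

\section{Overview of the proof}\label{overview}
We shall show that $t(G)\le q-1+\kappa$ for every graph $G$. By Proposition~\ref{bs}, one null set reduces us to fewer than $2q$ vertices, so we can afford classes of average order two. The obstacle is a large clique, which on its own may have to be cut into single vertices. We therefore look for null sets that use up a good part of a given clique.

By Proposition~\ref{steer}, varying the number of vertices taken from the clique brings the edge count within $L$ of a multiple of $q$. It remains to adjust the count in steps of one.

\begin{lemma}\label{turn}
Let $T_0,\dots,T_L$ be sets of vertices with $e(T_j)=e(T_0)+j$ for each $j$. Let $K$ be a clique of order at least $q/1000$, disjoint from all of them, and suppose that every vertex of $K$ has the same number $b$ of neighbours in every $T_j$. Then there is a null set of the form $T_j\cup Y$ with $Y\subset K$ and $|Y|\ge\min\{|K|,q\}/4$.
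\end{lemma}
\begin{proof}
If $Y\subset K$ and $|Y|=s$, then $e(T_j\cup Y)=\binom s2+bs+e(T_0)+j$. Apply Proposition~\ref{steer} with $m=\min\{|K|,q\}$.
\end{proof}

Our main source of such sets is the following configuration. A \emph{dial} is a triple $(X,U,U')$ of disjoint sets with $|X|\le2L$ and $|U|=|U'|=2L$ such that $U\cup U'$ is a clique and, for some $d$, each vertex of $U$ has exactly $d$ neighbours in $X$ while each vertex of $U'$ has exactly $d+1$. If $T_j$ consists of $X$, any $j$ vertices of $U'$ and any $L-j$ vertices of $U$, then $e(T_j)=e(T_0)+j$. The next lemma says that a large clique supplies a dial unless almost all of its vertices are twins.

\begin{lemma}\label{twins}
Let $K$ be a clique of order at least $q/100$ in a graph $G$. Then at least one of the following holds.
\begin{enumerate}
\item All but at most $M$ vertices of $K$ belong to a single twin class of $G$.
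\item $G$ contains a dial, and also a null set with at least $\min\{|K|,q\}/12$ vertices in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each vertex $x\notin K$ splits $K$ into its neighbours and its non-neighbours. Let $E_x$ be the smaller of these two sets, breaking ties arbitrarily, and let the \emph{type} of $x$ record which one it is.

Suppose that $X$ is a set of vertices of one type such that at least $2L$ vertices of $K$ lie in exactly one of the sets $E_x$ with $x\in X$, and at least $|K|/2$ lie in none. Fix $2L$ vertices of the first kind and $2L$ of the second, and discard from $X$ every $x$ for which $E_x$ contains none of them. Now $|X|\le 2L$, and $X$ forms a dial with the two fixed sets, taken in the appropriate order. There are at least $|K|/3$ further vertices of the second kind, and they all have the same number of neighbours in $X$. So Lemma~\ref{turn} gives (2).

We may therefore assume that no such $X$ exists. In particular, $|E_x|<2L$ for every $x$. Suppose that the sets $E_x$ of one type cover at least $M/2$ vertices, and let $X_0$ be a minimal set of vertices of this type whose sets do so. Then $|X_0|\le M$, and at most $M/2+2L\le|K|/2$ vertices are covered. For some $i\ge1$, at least $M/(2\log_2q)$ vertices are each covered between $2^{i-1}$ and $2^i-1$ times. Keep each member of $X_0$ independently with probability $\rho=2^{-i}$. Each of these vertices is then covered exactly once with probability at least $\frac12(1-\rho)^{1/\rho}\ge1/8$. Since $M/(16\log_2q)\ge2L$, some outcome is a set $X$ of the kind we excluded.

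Hence at most $M$ vertices of $K$ lie in any $E_x$ at all. The others are twins, which gives (1).
\end{proof}

The proof has three stages. We first show that graphs with clique number at most $0.6q$ need at most $0.96q$ classes. We then treat graphs with a single large twin class; this is where complete graphs, and the constant $\kappa$, appear. Finally, we show that a dial or a second large twin class saves linearly many classes.

\section{Proof of the main result}\label{proof}

\subsection{Graphs without very large cliques}
We begin with graphs that have no null set on more than two vertices.

\begin{lemma}\label{trianglefree}
If $H$ has between $q$ and $2q$ vertices and no null set of order at least three, then $\omega(H)\ge q/64$.
\end{lemma}
\begin{proof}
The complement $F$ of $H$ is triangle-free. In this proof, neighbours, degrees, independent sets and cherries refer to $F$, while $e(\cdot)$ still counts edges of $H$. Put $c=10^{-5}$.

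\textsc{Finding a sparse subgraph.} Let $U$ be any set of at least $q/2$ vertices, let $I$ be a largest independent subset of $U$, and put $m=|I|$. By~\cite{AKS}, $m=\Omega(\sqrt{q\log q})$. Let $N$ be the set of vertices of $U$ with more than $m/2$ neighbours in $I$. Any two of them have a common neighbour, so $N$ is independent and $|N|\le m$. Put $W=U\setminus(I\cup N)$.

Every $x\in W$ has fewer than $2\sqrt q$ neighbours in $I$. Indeed, write $q=\binom h2+j$ with $0\le j<h\le2\sqrt q$. If $x$ had $2\sqrt q$ neighbours in $I$, then $x$, together with $h-j$ neighbours and $j$ non-neighbours in $I$, would span exactly $q$ edges of $H$.

We claim that at least half of the vertices of $I$ have at most $c\sqrt q$ neighbours in $W$. Suppose not. Neighbourhoods are independent, so no vertex has more than $m$ neighbours in $W$. Hence there are a number $D>c\sqrt q$ and a set $I^*\subset I$ with
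\[ |I^*|\ge\frac{m}{2\log_2(m/(c\sqrt q))+4} \]
whose vertices each have between $D/2$ and $D$ neighbours in $W$. Note that $\sqrt q=o(|I^*|)$.

Choose $X\subset W$ by including each vertex independently with probability $1/D$. For $i=0,1,2$, let $Z_i$ be the number of vertices of $I^*$ with exactly $i$ neighbours in $X$. By the Poisson approximation, $Z_i$ has mean at least $|I^*|/20$. If $d_x$ is the number of neighbours of $x\in W$ in $I^*$, then the Efron--Stein inequality gives
\[ \operatorname{Var}Z_i\le\frac1D\sum_{x\in W}d_x^2\le\frac{2\sqrt q}{D}\sum_{x\in W}d_x\le2\sqrt q\,|I^*|=o(|I^*|^2). \]
By the inequalities of Chebyshev and Markov, we can fix $X$ so that $|X|\le4\sqrt q/c$ and $Z_0,Z_1,Z_2\ge|I^*|/40$.

For all $s\le|I^*|/40$ and $0\le j\le2s$, there is now a set $Y\subset I^*$ of order $s$ that sends exactly $j$ edges of $F$ to $X$. It satisfies $e(X\cup Y)=g(s)-j$, where $g(s)=e(X)+\binom s2+s|X|$. Put $s_0=|X|+2$ and $s_1=s_0+\lceil2\sqrt q\rceil$, so that $s_1\le|I^*|/40$. For $s>s_0$, we have $g(s)-g(s-1)=s-1+|X|\le2s$. Thus every integer between $g(s_0)$ and $g(s_1)$ equals $e(X\cup Y)$ for some $Y$ of order at least three. Since $g(s_1)-g(s_0)\ge q$, one of these sets is null. This contradiction proves the claim.

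Starting from $U=V(H)$, repeatedly replace $U$ by $W$ until fewer than $q/2$ vertices remain. In each round, add to a set $P$ those vertices of $I$ that have at most $c\sqrt q$ neighbours in $W$. A round removes at most $2m$ vertices and adds at least $m/2$ to $P$, so in the end $|P|\ge q/8$. Moreover, $F[P]$ has at most $c\sqrt q\,|P|$ edges. Hence there is a set $P'\subset P$ with $|P'|\ge q/16$ such that $F[P']$ has maximum degree at most $4c\sqrt q$.

\textsc{Removing the cherries.} By Dirichlet's approximation theorem, there are integers $1\le k\le20$ and $y$ with $k\sqrt{2q}=y+\theta$ and $|\theta|\le1/20$. Put $s=y+1\le30\sqrt q$. Then
\[ j=\binom s2-k^2q=y\left(\frac12-\theta\right)-\frac{\theta^2}2 \]
is an integer between $0$ and $0.55s$. Suppose that $F$ contained $s$ disjoint cherries with no edges between them. Take $\lfloor j/2\rfloor$ whole cherries, one edge of another if $j$ is odd, and single vertices from further cherries until we have $s$ vertices. This set spans $j$ edges of $F$, and hence $k^2q$ edges of $H$, which is impossible.

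So a maximal family of disjoint, pairwise non-adjacent cherries in $F[P']$ has fewer than $s$ members. Delete their vertices and all their neighbours from $P'$. We lose at most $3s(4c\sqrt q+1)\le q/32$ vertices. The remaining graph has neither cherries nor triangles, so it has maximum degree at most one, and thus an independent set of order at least $q/64$.
\end{proof}

The next lemma will be applied to the complement of the neighbourhood of a large set of twins.

\begin{lemma}\label{k4}
Let $F$ be a $K_4$-free graph with at least $q^{0.99}$ vertices and independence number at most $M$. Then for each $0\le j\le L$, some set of at most $3L$ vertices spans exactly $j$ edges of $F$.
\end{lemma}
\begin{proof}
Put $\ell=\lceil q^{0.22}\rceil$. We first find a set $U$ with $|U|\ge q^{0.75}$ such that $F[U]$ has maximum degree at most $q^{-0.24}|U|$ and contains an induced star with $\ell$ leaves. Observe that for every nonempty $U$, the graph $F[U]$ has a vertex of degree at least $|U|/M-1$.

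If $F$ has maximum degree at most $q^{0.75}$, take $U=V(F)$. Some vertex has degree $d\ge q^{0.48}$, and its neighbourhood, being triangle-free, contains an independent set of order $\lfloor\sqrt d\rfloor\ge\ell$. Otherwise, let $U$ be the neighbourhood of a vertex of degree more than $q^{0.75}$. Neighbourhoods in $F[U]$ are then independent, so all degrees in $F[U]$ are at most $M\le q^{-0.24}|U|$, and a vertex of degree at least $|U|/M-1\ge\ell$ provides the star.

Let $R$ be obtained from $U$ by deleting the star and all neighbours of its vertices, and put $n=|R|$. Then $n\ge|U|/2$, so $F[R]$ has maximum degree at most $q^{-0.23}n$. We claim that some $T\subset R$ induces a graph with maximum degree at most $\ell$ and at least $L$ edges. To obtain $T$, pick each vertex of $R$ independently with probability $\rho$, and discard the picked vertices that have more than $\ell$ picked neighbours.

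If $F[R]$ has at least $q^{-0.3}n^2$ edges, take $\rho=q^{0.44}/n$. Given that both ends of an edge are picked, each end has on average at most $q^{0.21}$ other picked neighbours. By Markov's inequality, every edge therefore lies in $T$ with probability at least $\rho^2/2$. So the expected number of edges in $T$ is at least $q^{0.58}/2\ge L$.

If $F[R]$ has fewer edges, take $\rho=q^{0.51}/n$. On average we pick $q^{0.51}$ vertices, these span at most $q^{0.72}$ edges, and we discard at most $2q^{0.72}/\ell\le2q^{0.5}$ of them. So some outcome has $|T|\ge M+L$. Deleting one end of each edge of $F[T]$ leaves an independent set, so $T$ spans at least $L$ edges. This proves the claim.

By keeping only the ends of $L$ edges, we may assume that $|T|\le2L$. As we add the vertices of $T$ one at a time, the number of edges rises from $0$ to at least $L$ in steps of at most $\ell$. The star is anticomplete to $T$, so its centre and a suitable number of its leaves supply all the intermediate values.
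\end{proof}

We can now complete the first stage.

\begin{lemma}\label{small}
If $\omega(G)\le0.6q$, then $t(G)\le0.96q$.
\end{lemma}
\begin{proof}
Remove the null set given by Proposition~\ref{bs}, and then remove null sets of order at least four for as long as possible. If the remaining graph $H$ has $n$ vertices, then
\begin{equation}\label{budget}
t(G)\le1+\frac{2q-n}4+\chi(H).
\end{equation}
Note that the complement of $H$ is $K_4$-free.

Suppose that an induced subgraph $H'$ of $H$ has $\omega(H')\ge q/64$. By Lemma~\ref{twins}, there is a set $K$ of twins of $H'$ with $|K|\ge\omega(H')-M$. Let $A$ be the set of their neighbours in $H'-K$; then $\omega(A)\le M$. We claim that $|A|<q^{0.99}$. Otherwise, for each $0\le j\le L$, Lemma~\ref{k4} gives a set of at most $3L$ vertices of $A$ with exactly $L-j$ non-edges. Extend it to a set $T_j$ of order exactly $3L$, using vertices from a fixed set of $3L$ vertices of $K$. Lemma~\ref{turn}, applied to these sets and the rest of $K$, then produces a null set of order at least four, a contradiction.

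Starting from $H'=H$, delete such a set $K\cup A$ repeatedly until the remaining set $R$ has $\omega(R)<q/64$. There are at most $130$ rounds. The deleted sets $K$ and the set $R$ are pairwise anticomplete, so
\[ \chi(H)\le130q^{0.99}+\max\{\omega(H),\chi(R)\}. \]

To colour $R$, remove independent triples for as long as possible. The set $R'$ that remains has no null subset of order at least three, so $|R'|<q$ by Lemma~\ref{trianglefree}. Proposition~\ref{match} now gives
\[ \chi(R)\le\frac{n-|R'|}3+\frac{|R'|}2+\frac q{128}\le\frac n3+\frac q6+\frac q{128}. \]
Since $n\le2q$, it follows that $(2q-n)/4+\chi(R)\le0.85q$. Since $n\ge\omega(H)$, we also have $(2q-n)/4+\omega(H)\le q/2+3\omega(H)/4\le0.95q$. The lemma follows from~\eqref{budget}.
\end{proof}

\subsection{Graphs with one large twin class}
A \emph{cone partition} of a graph is a partition $(K,A,B)$ of its vertex set in which $K$ is a clique, complete to $A$ and anticomplete to $B$, and
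\[ \omega(A)\le M,\qquad \omega(B)\le0.58q. \]
Every clique lies in $K\cup A$ or in $A\cup B$. So any induced subgraph $H$ containing $k$ vertices of $K$ satisfies
\begin{equation}\label{cone}
\omega(H)\le M+\max\{k,0.58q\}.
\end{equation}

\begin{lemma}\label{one}
If $G$ has a cone partition, then
\[ t(G)\le\max\bigl\{0.97q,\ \min\{\omega(G),q-1\}+\kappa\bigr\}. \]
\end{lemma}
\begin{proof}
Let $(K,A,B)$ be the partition, let $w=\omega(A)$, and let $z$ be the least non-negative residue of $|K|$ modulo $q$. If $z+w\ge q$, then $K$ extends into $A$ to a clique of order divisible by $q$. Removing this null set, we get $t(G)\le1+0.96q$ from~\eqref{cone} and Lemma~\ref{small}. We may therefore assume that
\[ z+w\le\min\{\omega(G),q-1\}. \]

Let $s\in[\sqrt{2q},q/2]$ satisfy $\binom s2\equiv r\pmod q$. If some subset of $A$ has exactly $r$ non-edges, then the ends of these non-edges form such a set $T$ with $|T|\le128$. Adding $s-|T|$ vertices of $K$ to $T$ gives a null set. Remove null sets of this form one at a time, for as long as what remains of $A$ has a subset with exactly $r$ non-edges and the order of what remains of $K$ has residue at least $0.55q$. Each step lowers this residue by between $\sqrt q$ and $q/2$. So we stop after $b\le\sqrt q$ steps, with sets $K'\subset K$ and $A'\subset A$ remaining, and the residue $z'$ of $|K'|$ satisfies $z'\le z-b$.

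If $z'<0.55q$, remove one more null clique so that only $z'$ vertices of $K'$ remain. Then~\eqref{cone} and Lemma~\ref{small} give $t(G)\le b+1+0.96q\le0.97q$.

Otherwise no subset of $A'$ has exactly $r$ non-edges, so $\chi(A')\le w+\kappa$ by Proposition~\ref{avoid}. The clique $K'$ splits into $z'$ null sets, namely $z'-1$ single vertices and a clique of order congruent to $1$ modulo $q$. By Lemma~\ref{small}, $B$ splits into at most $0.96q$ null sets. Since $K'$ and $B$ are anticomplete, we may merge their classes in pairs. Hence
\[ t(G)\le b+w+\kappa+\max\{z',0.96q\}\le\max\{z+w+\kappa,\ 0.97q\}.\qedhere \]
\end{proof}

Every graph can be reduced to one of the two situations treated so far at a bounded cost.

\begin{lemma}\label{reduce}
From any graph, we can remove at most $201$ null sets so that the remaining graph $H$ either has $\omega(H)\le0.6q$, or has a cone partition $(K,A,B)$ with $0.59q\le|K|<q$.
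\end{lemma}
\begin{proof}
Apply Proposition~\ref{bs}, and then remove null sets of order at least $q/100$ for as long as possible. The remaining graph $H$ has no such null set; in particular, $\omega(H)<q$. Suppose that $\omega(H)>0.6q$. By Lemma~\ref{twins}, there is a set $K$ of at least $\omega(H)-M$ twins of $H$. Let $A$ and $B$ be the sets of their neighbours and non-neighbours outside $K$. Then $\omega(A)\le M$. Also $\omega(B)<0.49q$, since otherwise Proposition~\ref{two} would give a null set of order at least $q/50$ inside $K\cup B$.
\end{proof}

Lemmas~\ref{small}, \ref{one} and~\ref{reduce} show that every graph $G$ satisfies
\begin{equation}\label{stab}
t(G)\le\max\bigl\{0.97q,\ \min\{\omega(G),q-1\}\bigr\}+\kappa+201.
\end{equation}

\subsection{Completing the proof}
Inequality~\eqref{stab} already gives the first assertion of Theorem~\ref{main}. To get the second, we must dispose of the $201$ extra classes.

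\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound comes from $K_{q-1}$. We show that $t(G)\le q-1+\kappa$ for every graph $G$, which implies both assertions.

\textbf{Case 1: $G$ contains a dial.} Let $(X,U,U')$ be the dial and put $P=X\cup U\cup U'$, so that $|P|\le6L$. Apply Lemma~\ref{reduce} to $G-P$ to obtain a graph $H$. If $\omega(H)\le0.6q$, then $t(G)\le201+|P|+0.96q<q-1$. So let $(K,A,B)$ be the cone partition of $H$ that the lemma provides.

We claim that some null subset of $K\cup P$ has at least $0.04q$ vertices in $K$. Apply Lemma~\ref{twins} to the clique $K$ in the graph $G[K\cup P]$. Its second outcome gives the claim at once. So assume that there is a set $K'\subset K$ of at least $0.58q$ vertices that all have the same neighbours in $P$. Partition $U\cup U'$ into the set $Q^+$ of vertices complete to $K'$ and the set $Q^-$ of vertices anticomplete to $K'$.

If $Q^-$ is empty or $|Q^+|\le L$, choose $L$ vertices of $U$ and $L$ vertices of $U'$ that all lie in $Q^+$ or all lie in $Q^-$. Let $T_j$ consist of $X$, of $j$ chosen vertices of $U'$ and of $L-j$ chosen vertices of $U$. Lemma~\ref{turn} applies to these sets and $K'$, and the claim follows.

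Otherwise, choose a vertex $v\in Q^-$, a set of $L$ vertices of $Q^+$ and a set of $L$ vertices of $K'$. Let $T_j$ consist of $v$, of $j$ chosen vertices of $Q^+$ and of $L-j$ chosen vertices of $K'$. Then $e(T_j)=\binom L2+j$, and every other vertex of $K'$ outside the chosen set has exactly $L$ neighbours in $T_j$. Again Lemma~\ref{turn} gives the claim.

Remove this null set, and let each remaining vertex of $P$ form a class by itself. By~\eqref{cone}, what is left of $H$ has clique number at most $0.97q$. Applying~\eqref{stab} to it, we conclude that $t(G)\le0.97q+O(L)<q-1$.

\textbf{Case 2: $G$ contains no dial.} Call a twin class of $G$ \emph{large} if it has at least $0.57q$ vertices. By Lemma~\ref{twins}, every clique of order at least $0.58q$ has all but at most $M$ of its vertices in a single large class. In particular, the union of two large classes is not a clique, so distinct large classes are anticomplete. If there is no large class, then $\omega(G)<0.58q$ and we are done by Lemma~\ref{small}.

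\textbf{Case 2A: There is exactly one large class.} Call it $K$, and let $A$ and $B$ be the sets of its neighbours and non-neighbours outside $K$. Applying Lemma~\ref{twins} to the union of $K$ with a largest clique of $A$, we see that $\omega(A)\le M$. Also, $\omega(B)<0.58q$ since there is no other large class. So $(K,A,B)$ is a cone partition, and $t(G)\le q-1+\kappa$ by Lemma~\ref{one}.

\textbf{Case 2B: There are at least two large classes.} Let $\mathcal K$ be the family of large classes of bad order; if it has exactly one member, add one more large class to it. Arrange the members of $\mathcal K$ in pairs of distinct classes. If $|\mathcal K|$ is odd, we let the last pair reuse one class from an earlier pair. The reused class has bad order, and hence at least $0.99q$ vertices.

Treat the pairs in turn. If the two classes of a pair currently have $n_1$ and $n_2$ vertices left, remove $a$ vertices from the first and $b$ from the second, where $a$ and $b$ are given by Proposition~\ref{two}. There are always enough vertices, since $a,b\le0.49q$. Each pair contributes a null set, and these sets, apart from the last, are pairwise anticomplete. So the removed vertices form at most two null sets.

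Now the number of vertices left in a large class is never bad. Remove from every large class as many further vertices as possible, subject to their number being divisible by $q$. These vertices form a third null set. Each large class retains fewer than $0.99q$ vertices, so the remaining graph has clique number at most $0.99q+M$. By~\eqref{stab}, $t(G)\le0.99q+M+\kappa+204<q-1$. This completes the proof.
\end{proof}

\section{Conclusion}\label{conc}
We have determined $t(q)$ up to an additive constant for all odd prime powers, but we have not found its exact value for the remaining quarter of the primes. The only loss in our argument occurs in Lemma~\ref{one}, when the neighbourhood of a large set of twins has chromatic number slightly greater than its clique number. We suspect that this loss is not real.

\begin{problem}
Is $t(q)=q-1$ for every sufficiently large odd prime power $q$?
\end{problem}

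Our proof says nothing about moduli that are not prime powers, since Proposition~\ref{bs} is not available for them. For such a modulus $k$, the congruence $\binom s2\equiv0\pmod k$ has additional solutions, and complete graphs may need far fewer than $k$ classes. One can still ask whether they are essentially the worst case.

\begin{problem}
Let $\tau(k)$ be the largest number of classes needed for a complete graph when the modulus is $k$. Is $t(k)=\tau(k)+o(k)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{A note on Ramsey numbers}, J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

\bibitem{AC} N.~Alon and Y.~Caro, \emph{On three zero-sum Ramsey-type problems}, J. Graph Theory \textbf{17} (1993), 177--192.

\bibitem{BS} R.~C.~Baker and W.~M.~Schmidt, \emph{Diophantine problems in variables restricted to the values $0$ and $1$}, J. Number Theory \textbf{12} (1980), 460--486.

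\bibitem{BPST} P.~Balister, E.~Powierski, A.~Scott and J.~Tan, \emph{Counting partitions of $G_{n,1/2}$ with degree congruence conditions}, arXiv:2105.12612.

\bibitem{BKNS} B.~Bollob\'as, T.~Kittipassorn, B.~Narayanan and A.~Scott, \emph{Disjoint induced subgraphs of the same order and size}, European J. Combin. \textbf{49} (2015), 153--166.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{Caro} Y.~Caro, \emph{Zero-sum problems -- a survey}, Discrete Math. \textbf{152} (1996), 93--113.

\bibitem{CKR} Y.~Caro, I.~Krasikov and Y.~Roditty, \emph{Zero-sum partition theorems for graphs}, Internat. J. Math. Math. Sci. \textbf{17} (1994), 697--702.

\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas, \emph{The strong perfect graph theorem}, Ann. of Math. \textbf{164} (2006), 51--229.

\bibitem{FHK} A.~Ferber, L.~Hardiman and M.~Krivelevich, \emph{On subgraphs with degrees of prescribed residues in the random graph}, Random Structures Algorithms \textbf{63} (2023), 192--214.

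\bibitem{FK} A.~Ferber and M.~Krivelevich, \emph{Every graph contains a linearly sized induced subgraph with all degrees odd}, Adv. Math. \textbf{406} (2022), 108534.

\bibitem{Hun} Z.~Hunter, \emph{A result on large induced subgraphs with prescribed residues in bipartite graphs}, Electron. J. Combin. \textbf{30} (2023), P1.16.

\bibitem{Lov} L.~Lov\'asz, \emph{Combinatorial problems and exercises}, 2nd ed., North-Holland, 1993.

\end{thebibliography}

\end{document}
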